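\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bfA{\mathsf{A}}
\def\bfV{\mathsf{V}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\VV{\mathcal{V}}
\def\HH{\mathcal{H}}
\def\QFT{\mathfrak{A}}
\def\WF{\mathrm{WF}}
\def\Char{\mathrm{Char}}
\def\supp{\mathrm{supp}\,}
\def\tr{\mathrm{tr}\,}
\def\vol{\mathrm{vol}_M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}[1]{\overline{#1}}

\title{Existence of Hadamard states for\\ quantum field theories on affine bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

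\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a quantum field theory on an affine bundle, with an arbitrary formally self-adjoint Green-hyperbolic linear part, to admit Hadamard states. We do the same for the microlocal spectrum condition. A fermionic theory has a Hadamard state if and only if its anticommutator is positive and the singular directions of its solutions split into two opposite cones. For a bosonic theory, positivity is replaced by a G{\aa}rding inequality of explicit finite order, and this order is optimal. If the characteristics are semisimple, with multiplicities allowed to vary, the bosonic criterion reduces to a pointwise sign condition on the principal symbol. The results include linear theories as a special case.
\end{abstract}

\section{\label{sec:intro}Introduction}

A locally covariant quantum field theory \cite{BFV} assigns algebras to spacetimes, but its physical states have to be selected by a further requirement. The accepted one is the Hadamard condition in the form due to Radzikowski \cite{Rad}, or the microlocal spectrum condition ($\mu$SC) of \cite{BFK}. Benini, Dappiaggi and Schenkel \cite{BDS} constructed locally covariant theories for all affine differential operators with formally self-adjoint Green-hyperbolic linear part. Their main result on states \cite[Section 8]{BDS} is that a quasi-free Hadamard state of the linearized bosonic theory induces states of the affine theory which satisfy the $\mu$SC. This is a conditional statement, and it leaves open which theories have such states.

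The closest later work is that of Fewster \cite{Few}. He defines Hadamard states for \emph{decomposable} Green-hyperbolic operators, whose causal propagator splits microlocally into two frequency parts, and he develops their general properties. Existence is known for normally hyperbolic operators with positive fibre metric and for Dirac-type operators of definite type \cite{FNW,DH,IS,FS}, and for the Proca field and its coupled versions \cite{Few,FK}. It can also be transported between suitably related theories \cite{MV,Few}. These results rest on an underlying normally hyperbolic operator or on a reference theory which already has Hadamard states. We know of no earlier criterion for a general Green-hyperbolic operator.

The aim of this paper is to provide such a criterion for every bosonic and every fermionic theory of \cite{BDS}. For fermions, the two evident necessary conditions turn out to be sufficient (Theorem \ref{theo:ferm}). In particular, every decomposable fermionic theory with positive anticommutator has a quasi-free Hadamard state. For bosons, existence is equivalent to frequency splitting together with a G{\aa}rding inequality of finite order (Theorem \ref{theo:bos}). The order cannot be improved, and there is at most one Hadamard class. Both theorems yield exact criteria for the $\mu$SC (Corollary \ref{cor:msc}). For semisimple characteristics we evaluate the microlocal conditions in terms of the principal symbol (Theorem \ref{theo:symbol}). For the remaining bosonic operators our criterion stays an inequality, and we do not know whether it can be checked locally.

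Several tools are taken from elsewhere. The use of Hilbert space valued distributions goes back to \cite{SVW}. Contini and Strohmaier \cite{CS} propagate frequency splittings of Klein--Gordon fields by well-posedness alone, and Proposition \ref{propo:split} rests on the same mechanism. The passage from positivity modulo smooth kernels to a bosonic state follows Fewster and Strohmaier \cite{FS}. The finite-dimensional core of Lemma \ref{lem:sep} is a known bound on quantum state discrimination \cite{PS,FvdG}. The symbol estimates use asymptotic solutions in the manner of Lax \cite{Lax} and positive commutators in the manner of Ivrii \cite{Ivr}.

The paper is organized as follows. Section \ref{sec:notation} fixes notation and reduces the problem to one about two-point operators. In Section \ref{sec:split} we split the causal propagator. Sections \ref{sec:ferm} and \ref{sec:bos} contain the fermionic and the bosonic existence theorems, and Section \ref{sec:msc} treats the $\mu$SC. Section \ref{sec:symbol} is devoted to semisimple characteristics, and Section \ref{sec:ex} to examples. Three technical lemmas are proved in Appendix \ref{app}.

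\section{\label{sec:notation}Preliminaries and notation}

\subsection{Affine matter field theories}

Throughout, $(M,\bfA,P)$ is a bosonic or fermionic object of the category $\mathsf{GlobHypAffGreen}$ of \cite{BDS}. Thus $M$ is a globally hyperbolic spacetime, of dimension $n\geq2$, and $\bfA$ is an affine bundle modeled on a real vector bundle $\bfV$. The latter carries a nondegenerate bilinear form $\ip{~}{~}$, which is symmetric for bosons ($\epsilon=1$) and antisymmetric for fermions ($\epsilon=-1$). The linear part $L:=P_\bfV$ of the affine differential operator $P$ is formally self-adjoint and Green-hyperbolic, of order $m\geq1$. We set $\ell:=(m-1)/2$. With the retarded and advanced Green's operators $G^\pm$ of $L$ we put
\[
G:=G^+-G^-~,\qquad \tau(f,g):=\int_M\vol\,\ip{f}{Gg}~.
\]

The algebra $\QFT$ of the theory has hermitian generators $\Psi(\varphi)$. They depend linearly on compactly supported sections $\varphi$ of the vector dual bundle $\bfA^\dagger$, and they vanish on trivial observables and on the range of $P^\ast$. For bosons the commutator of $\Psi(\varphi)$ and $\Psi(\psi)$ is $i\tau(\varphi_\bfV,\psi_\bfV)$. For fermions their anticommutator is $\tau(\varphi_\bfV,\psi_\bfV)$. Here $\varphi_\bfV$ is the linear part of $\varphi$.

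We complexify $\bfV$. The symbols $\DD$, $C^\infty$, $\DD'$ and $\EE'$ denote its test sections, smooth sections, distributions and compactly supported distributions. We use the hermitian, possibly indefinite, fibre form
\[
(v,w):=\ip{\ov v}{w}\quad\text{(bosons)}~,\qquad (v,w):=-i\ip{\ov v}{w}\quad\text{(fermions)}~,
\]
and write $(f,g)$ for its integral. Adjoints refer to this pairing, and $X\geq0$ means that $(f,Xf)\geq0$ for all $f\in\DD$. We put $\ov Xf:=\ov{X\ov f}$. Since $\ov{(f,g)}=\epsilon(\ov f,\ov g)$, the inequality $X\geq0$ implies $\epsilon\ov X\geq0$. The operator
\[
H:=iG
\]
satisfies $H^\ast=H$ and $\ov H=-H$. For fermions, $H\geq0$ is equivalent to $\tau\geq0$.

Fix a temporal function $t:M\to\bbR$ all of whose level sets are Cauchy surfaces \cite{BS}. Let $\beta(r)$ be a positive multiple of $\exp(-1/(1-r^2))$ for $|r|<1$, and zero otherwise, with $\int\beta^2=1$. Put $\chi(r):=\int_{-\infty}^r\beta^2$. We also write $\beta$ and $\chi$ for $\beta\circ t$ and $\chi\circ t$. Fix a locally finite partition $\sum_{\alpha\geq1}\phi_\alpha^2=1$. Each real function $\phi_\alpha$ has compact support in a trivializing chart which has $t$ as first coordinate and lies in a cube of side one.

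Sobolev norms $\|\cdot\|_r$ are defined with auxiliary positive metrics. They are only used for sections supported in a fixed compact set. Constants hidden in $\lesssim$ may depend on that set and on the Sobolev indices.

\subsection{Kernels and wavefront sets}

An operator is a continuous linear map $X:\DD\to\DD'$, and we identify it with its kernel. We write $X\approx X'$ if $X-X'$ is {\bf smoothing}, i.e.\ has a smooth kernel. We call $X$ {\bf regular} if $X$ and $X^\ast$ map $\DD$ continuously to $C^\infty$. A regular operator extends to $\EE'$. By the closed graph theorem it is smoothing if it maps $\EE'$ into $C^\infty$. The operators $G^\pm$ are regular, with $(G^\pm)^\ast=G^\mp$ \cite{Baer}.

A regular operator $Z$ is {\bf confined} if for each compact $K$ there is a compact set containing $\supp Zf$ whenever $\supp f\subseteq K$. Then $Z$ acts on $\DD$ and $\EE'$, and $Z^\ast$ acts on $\DD'$ and $C^\infty$. If $S$ is smoothing, so are $SZ$ and $Z^\ast S$.

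Define
\[
C:=-i[L,\chi]=C^\ast~,\qquad T:=CH~,\qquad R:=\chi G^-+(1-\chi)G^+~.
\]
The operators $T$ and $R$ are real, and they are confined by global hyperbolicity. Direct computation gives
\begin{equation}\label{eqn:slice}
RL=1~,\qquad LR=1-T~,\qquad TL=0~,\qquad HT=HCH=H~.
\end{equation}
Moreover $T^\ast w=HCw$ whenever $w$ is smooth and $Cw$ has compact support.

Pseudodifferential operators are properly supported. We say that such an operator {\bf avoids} a closed cone in $T^\ast M\setminus0$ if its microsupport is disjoint from that cone. A {\bf frequency cone} is a closed conic set $\VV\subset T^\ast M\setminus0$ with $\VV\cap-\VV=\emptyset$. We write $\VV_0$ for its union with the zero section.

An operator $X$ has {\bf type} $\VV$ if $\WF(X)\subseteq\VV_0\times(-\VV_0)$. Then $\ov X$ has type $-\VV$. An operator of both types is smoothing. We call $X$ {\bf left smoothing} if for each compact $K$ there is $k$ such that
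\[
|(g,Xf)|\lesssim\|g\|_{-N}\|f\|_k
\]
for all $N$ and all $f,g\in\DD$ supported in $K$.

\begin{lem}\label{lem:wf}
Let $X$ be an operator. The letter $B$ denotes pseudodifferential operators.
\begin{itemize}
\item[(i)] If $X$ has type $\VV$ and $B$ avoids $\VV$, then $B^\ast XB\approx0$.
\item[(ii)] If $X\geq0$ and $(Bf,XBf)\lesssim\|f\|^2_{-N}$ for all $N$, then $B^\ast X$ is left smoothing.
\item[(iii)] If $X=X^\ast$ and $B^\ast X$ is left smoothing for all $B$ avoiding $\VV$, then $X$ has type $\VV$.
\item[(iv)] If $X$ is regular and left smoothing, then $X\approx0$.
\end{itemize}
\end{lem}
\begin{proof}
By the composition theorem \cite[Theorem 8.2.14]{Hor}, in (i) the second covector of every point of $\WF(XB)$ vanishes and the first lies in $\VV$. A second application gives $\WF(B^\ast XB)=\emptyset$. Statement (ii) is the Cauchy--Schwarz inequality, since $X$ has finite order on compact sets.

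The localized Fourier transform $F(\xi,\eta)$ of a left smoothing kernel is $O(\langle\xi\rangle^{-N}\langle\eta\rangle^k)$ for all $N$. Hence its wavefront set has no point with $\xi\neq0$. For (iii), let $(x,\xi)\notin\VV_0$. Choose $B$ avoiding $\VV$ and microlocally equal to $1$ near $(x,\xi)$. No point $(x,\xi;y,\eta)$ lies in $\WF(B^\ast X)$ or in $\WF((1-B^\ast)X)$. Hermiticity gives the condition on $\eta$.

For (iv), regularity gives for each $r$ a further bound $F=O(\langle\xi\rangle^{k(r)}\langle\eta\rangle^{-r})$. Take the geometric mean of the two bounds, choosing first $r$ and then $N$ large. This shows that $F$ decays rapidly.
\end{proof}

We also use the following form of Rellich's lemma. Given $r<r'$, $\delta>0$ and a compact set $K$, there is a smoothing operator $F$ of finite rank such that
\begin{equation}\label{eqn:rellich}
\|w\|_r^2\leq\delta\|w\|_{r'}^2+(w,Fw)\qquad\text{for }\supp w\subseteq K~.
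\end{equation}
To see this, embed a neighbourhood of $K$ in a closed manifold and split off finitely many eigenspaces of a Laplacian.

\subsection{Hadamard states}

\begin{defi}
Let $\Omega$ be a state on $\QFT$ whose two-point function $\omega_2$ is a distribution. It is {\bf $\VV$-Hadamard} if $\WF(\omega_2)\subseteq\VV_0\times(-\VV_0)$. It is {\bf strongly $\VV$-Hadamard} if $\WF(\omega_2)\subseteq\VV\times(-\VV)$.
\end{defi}

The first notion corresponds to the condition on vector valued distributions in \cite{SVW}. The second is the one of \cite{Few}, where $L$ is called decomposable if
\[
\WF(G)\subseteq\big(\VV\times(-\VV)\big)\cup\big((-\VV)\times\VV\big)~.
\]
We shall see that the two notions agree for decomposable operators.

The $\mu$SC requires $\WF(\omega_k)\subseteq\Gamma_k$ for all $k$-point distributions, with the sets $\Gamma_k$ defined by immersed graphs as in \cite[Section 8]{BDS}. Let $\VV^\uparrow$ be the cone of nonzero future pointing causal covectors. We need three immediate properties of the definition.
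\begin{itemize}
\item $\Gamma_2\subseteq\VV^\uparrow\times(-\VV^\uparrow)$.
\item $\Gamma_2$ contains $(x,\xi;y,-\eta)$ if $(x,\xi),(y,\eta)\in\VV^\uparrow$ lie on one null bicharacteristic.
\item The bounds $\Gamma_k$ are stable under tensor products which respect the order of the arguments within each factor, as one sees by taking unions of graphs.
\end{itemize}

A {\bf two-point operator} is an operator $W$ with
\[
W\geq0~,\qquad WL=0~,\qquad W-\ov W=H~.
\]

\begin{lem}\label{lem:reduce}
Let $\Lambda\subset T^\ast(M\times M)$ be conic. There is a state on $\QFT$ with $\WF(\omega_2)\subseteq\Lambda$ if and only if there is a two-point operator with $\WF(W)\subseteq\Lambda$. The state can then be chosen with smooth one-point function and with vanishing truncated $k$-point functions for $k>2$. If $\Lambda=\Gamma_2$, this state satisfies the $\mu$SC.
\end{lem}
\begin{proof}
Take any section $s_0$ of $\bfA$. As $LR^\ast=1$, the smooth section $\widehat s:=s_0-R^\ast P(s_0)$ solves $P(\widehat s)=0$. The bundle map $jf:=\ip{f}{\cdot-\widehat s}$ satisfies $(jf)_\bfV=f$, and $jLf=P^\ast f$ up to trivial observables. Hence, for a state $\Omega$, the formula
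\[
(f,Wg):=\Omega\big(\Psi(j\ov f)\Psi(jg)\big)
\]
defines a two-point operator with $\WF(W)\subseteq\WF(\omega_2)$.

Conversely, a two-point operator defines a quasi-free state on the CCR or CAR algebra of the linearized theory \cite[Chapter 17]{DG}. As in \cite{BDS}, we pull it back along the $\ast$-homomorphism
\[
\Psi(\varphi)\mapsto\Psi_{\rm lin}(\varphi_\bfV)+c\int_M\vol\,\varphi(\widehat s)~.
\]
Here $c=1$ for bosons, while for fermions the anticommutation relations force $c=0$. The resulting $k$-point distributions are sums of tensor products of the smooth one-point function and of ordered copies of $W$, composed with the bundle map $\varphi\mapsto\varphi_\bfV$. All claims follow.
\end{proof}

\section{\label{sec:split}Frequency splitting}

\begin{defi}
The {\bf singular spectrum} $\Sigma$ of the theory is the closure in $T^\ast M\setminus0$ of $\bigcup_{f\in\EE'}\WF(Gf)$.
\end{defi}

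The set $\Sigma$ is invariant under $\xi\mapsto-\xi$. It lies in the characteristic set of $L$, but it can be much smaller, as for the Proca operator. If $B$ avoids $\Sigma$, then $BH\approx0$ and, by taking adjoints, $HB\approx0$.

For each frequency cone $\VV$ we fix a classical pseudodifferential operator $\Pi$ of order zero such that
\[
\Pi=\Pi^\ast~,\qquad\Pi+\ov\Pi=1~,\qquad\Pi\text{ avoids }-\VV~,
\]
and whose kernel is supported in $\{|t(x)-t(y)|<1\}$. To obtain it, take a hermitian $\Pi_0$ which is microlocally $1$ near $\VV$ and $0$ near $-\VV$. Then multiply the kernel of $\frac12(\Pi_0+1-\ov{\Pi_0})$ by a real symmetric cutoff near the diagonal. The support condition makes $C\Pi H$ and $\Pi CH$ confined. Put
\[
H_+:=\Pi H\Pi~.
\]

\begin{propo}\label{propo:split}
Suppose that $\Sigma\subseteq\VV\cup-\VV$. Then $H_+$ has type $\VV$, and
\[
H_+\approx\Pi H\approx H\Pi~,\qquad\Pi H\ov\Pi\approx0~,\qquad H\approx H_+-\ov{H_+}~.
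\]
\end{propo}
\begin{proof}
The operators $[L,\Pi]$, $[C,\Pi]$ and $\Pi\ov\Pi=\Pi-\Pi^2$ avoid $\Sigma$. In particular $L\Pi H=[L,\Pi]H\approx0$. From $1=T^\ast+R^\ast L$ we get
\[
\Pi H\approx T^\ast\Pi H=HC\Pi H~.
\]
Taking adjoints gives $H\Pi\approx H\Pi CH$. The right hand sides differ by $H[C,\Pi]H$. This is smoothing, because $[C,\Pi]H$ is smoothing and confined. Thus $\Pi H\approx H\Pi$.

It follows that $H_+\approx\Pi^2H\approx\Pi H$ and $\Pi H\ov\Pi\approx\Pi\ov\Pi H\approx0$. Conjugation gives $-\ov{H_+}\approx\ov\Pi H$, and hence the last formula. If $B$ avoids $\VV$, then $B^\ast\Pi$ avoids $\Sigma$, so $B^\ast H_+\approx0$. Lemma \ref{lem:wf} (iii) shows that $H_+$ has type $\VV$.
\end{proof}

\begin{propo}\label{propo:nec}
A two-point operator $W$ has type $\VV$ if and only if $\Sigma\subseteq\VV\cup-\VV$ and $W\approx H_+$. In that case $\WF(G)$ is the disjoint union of $\WF(W)$ and $-\WF(W)$.
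\end{propo}
\begin{proof}
Let $W$ have type $\VV$, and let $B$ avoid $\VV\cup-\VV$. Apply Lemma \ref{lem:wf} (i) and (ii) to the positive operators $W$ and $\epsilon\ov W$. This shows that $B^\ast H=B^\ast W-B^\ast\ov W$ is left smoothing. By part (iv) it is smoothing, so $\Sigma\subseteq\VV\cup-\VV$.

Now $W-H_+\approx\ov W-\ov{H_+}$ has both types and is therefore smoothing. The converse follows from Proposition \ref{propo:split}. The last statement holds because $H=W-\ov W$ and the two terms have disjoint wavefront sets.
\end{proof}

\section{\label{sec:ferm}Fermionic states}

For fermions the positive and negative frequency parts of $H$ define two families of vectors in a Hilbert space, and these families are almost orthogonal. The next lemma separates them.

\begin{lem}\label{lem:sep}
Let $(a_j)$ and $(b_k)$ be sequences in a Hilbert space with $\gamma:=\sum_{j,k}|\ip{a_j}{b_k}|<\infty$. Then there is an operator $0\leq A\leq1$ such that
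\[
\sum_j\ip{a_j}{(1-A)a_j}+\sum_k\ip{b_k}{Ab_k}\leq\gamma~.
\]
\end{lem}
\begin{proof}
Truncate both sequences after $N$ terms. Let $a$ and $b$ be the maps on $\mathbb C^N$ which send the standard basis to these vectors. Put $\rho:=aa^\ast$ and $\sigma:=bb^\ast$, and let $A_N$ be the spectral projection of $\rho-\sigma$ for $(0,\infty)$. The truncated sum equals
\[
\tr(1-A_N)\rho+\tr A_N\sigma=\tfrac12\big(\tr\rho+\tr\sigma-\tr|\rho-\sigma|\big)\leq\tr\rho^{1/2}\sigma^{1/2}~.
\]
The last step is the Powers--St{\o}rmer inequality $\tr(\rho^{1/2}-\sigma^{1/2})^2\leq\tr|\rho-\sigma|$, see \cite[Lemma 4.1]{PS}. By polar decomposition, $\rho^{1/2}=Ua^\ast$ and $\sigma^{1/2}=bV^\ast$ with partial isometries $U,V$. Hence
\[
\tr\rho^{1/2}\sigma^{1/2}\leq\tr|a^\ast b|\leq\gamma~.
\]
Let $A$ be a cluster point of $(A_N)$ in the weak operator topology. Each finite partial sum for $A$ is at most $\gamma$, which proves the claim.
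\end{proof}

\begin{theo}\label{theo:ferm}
A fermionic theory admits a $\VV$-Hadamard state if and only if
\[
\tau\geq0\qquad\text{and}\qquad\Sigma\subseteq\VV\cup-\VV~.
\]
The state can then be chosen quasi-free.
\end{theo}
\begin{proof}
For necessity, note that $H=W-\ov W\geq0$, as $W\geq0$ and $-\ov W\geq0$. The condition on $\Sigma$ is part of Proposition \ref{propo:nec}.

For sufficiency, let $\HH$ be the Hilbert space obtained from $\DD$ and the positive form $(f,Hg)$. Let $U:\DD\to\HH$ be the canonical map, which is continuous. The formula $JUf:=U\ov f$ defines an antiunitary involution $J$ of $\HH$. Put $U_+:=U\Pi$ and $U_-:=U\ov\Pi$. Then $U=U_++U_-$ and $JU_-f=U_+\ov f$. By Proposition \ref{propo:split}, the form
\[
\ip{U_+f}{U_-g}=(f,\Pi H\ov\Pi g)
\]
has a smooth kernel.

We first construct an operator $0\leq A\leq1$ on $\HH$ with
\begin{equation}\label{eqn:sep}
\|(1-A)^{1/2}U_+f\|+\|A^{1/2}U_-f\|\lesssim\|f\|_{-N}\qquad\text{for all }N~.
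\end{equation}
For $\mu=(\alpha,j,l)$ with $j\in\mathbb Z^n$, put $e_\mu:=\phi_\alpha e^{ij\cdot x}v_l$, where $(v_l)$ is the frame over the $\alpha$-th chart. Let $w_N(\mu):=\langle j\rangle^N$ if $\alpha\leq N$, and $w_N(\mu):=0$ otherwise. Smoothness of the above kernel gives
\[
c_{NN'}:=\sum_{\mu,\nu}w_N(\mu)\,w_{N'}(\nu)\,|\ip{U_+e_\mu}{U_-e_\nu}|<\infty~.
\]
Put $\delta_N:=2^{-N}(1+\max_{N',N''\leq N}c_{N'N''})^{-1}$. Then $\sum_{N,N'}\delta_N\delta_{N'}c_{NN'}<\infty$. So Lemma \ref{lem:sep} applies to the two families $\delta_Nw_N(\mu)U_\pm e_\mu$, indexed by $(N,\mu)$. It yields a single operator $A$ such that, for every $N$,
\[
\sum_\mu w_N(\mu)^2\big(\|(1-A)^{1/2}U_+e_\mu\|^2+\|A^{1/2}U_-e_\mu\|^2\big)<\infty~.
\]
Expand each $\phi_\alpha f$ in a Fourier series. This gives $f=\sum_\mu c_\mu e_\mu$ in $\DD$, with $\sum_\mu\langle j\rangle^{-2N}|c_\mu|^2\lesssim\|f\|_{-N}^2$. For $f$ supported in a fixed compact set only finitely many $\alpha$ occur. The Cauchy--Schwarz inequality now proves (\ref{eqn:sep}) for all large $N$, and hence for all $N$.

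Put $A':=\frac12(A+1-JAJ)$. Then $0\leq A'\leq1$ and $A'+JA'J=1$. By (\ref{eqn:sep}),
\[
2\|A'^{1/2}U_-f\|^2=\|A^{1/2}U_-f\|^2+\|(1-A)^{1/2}U_+\ov f\|^2\lesssim\|f\|_{-N}^2~.
\]
Define $(f,Wg):=\ip{Uf}{A'Ug}$. Then $W\geq0$ and $WL=0$. Also $-(f,\ov Wg)=\ip{Uf}{JA'JUg}$, so $W-\ov W=H$. If $B$ avoids $\VV$, then
\[
(Bf,WBf)^{1/2}\leq\|A'^{1/2}U_-Bf\|+\|U_+Bf\|\lesssim\|f\|_{-N}
\]
for all $N$, because $\|U_+Bf\|^2=(f,B^\ast H_+Bf)$ and $B^\ast H_+B\approx0$. By Lemma \ref{lem:wf} (ii) and (iii), $W$ has type $\VV$. Lemma \ref{lem:reduce} supplies the state.
\end{proof}

\section{\label{sec:bos}Bosonic states}

For bosons the form $H$ is indefinite, and positivity is a condition on $H_+$. Since $H_+$ is a distribution, there are real numbers $k_\alpha\geq-\ell$ with
\[
|(f,H_+f)|\lesssim\|f\|_{k_\alpha}^2\qquad\text{for }\supp f\subseteq\supp\phi_\alpha~.
\]
We fix such numbers.

\begin{theo}\label{theo:bos}
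Choose any numbers $N_\alpha>k_\alpha+m-1$. For a bosonic theory the following are equivalent.
\begin{itemize}
\item[(i)] There is a $\VV$-Hadamard state.
\item[(ii)] $\Sigma\subseteq\VV\cup-\VV$, and $H_++S\geq0$ for some smoothing operator $S$.
\item[(iii)] $\Sigma\subseteq\VV\cup-\VV$, and there are constants $c_\alpha\geq0$ such that
\begin{equation}\label{eqn:garding}
(f,H_+f)\geq-\sum_\alpha c_\alpha\|\phi_\alpha f\|_{-N_\alpha}^2\qquad\text{for all }f\in\DD~.
\end{equation}
\end{itemize}
The state can then be chosen affine quasi-free in the sense of \cite{BDS}.
\end{theo}
\begin{proof}
(i)$\Rightarrow$(ii) follows from Lemma \ref{lem:reduce} and Proposition \ref{propo:nec}.

(ii)$\Rightarrow$(iii): Put $x_\alpha:=\|\phi_\alpha f\|_{-N_\alpha}$. Then $|(f,Sf)|\leq\sum_{\alpha,\gamma}c_{\alpha\gamma}x_\alpha x_\gamma$ with finite constants $c_{\alpha\gamma}\geq0$. With $d_\alpha:=1+\max_{\gamma,\gamma'\leq\alpha}c_{\gamma\gamma'}$, this is at most
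\[
\Big(\sum_\alpha d_\alpha x_\alpha\Big)^2\leq\sum_\alpha2^\alpha d_\alpha^2x_\alpha^2~.
\]

(iii)$\Rightarrow$(ii): The operator $Y:=CH_+$ is confined. By Proposition \ref{propo:split} and (\ref{eqn:slice}),
\[
H_+Y\approx\Pi HY=\Pi T^\ast H_+\approx\Pi T^\ast H\Pi=H_+~.
\]
Hence $Y^\ast H_+Y\approx H_+$, and $S_1:=Y-Y^2$ is smoothing and confined.

Let $Q(f):=\sum_\alpha c_\alpha\|\phi_\alpha f\|_{-N_\alpha}^2$ and $E(f):=(f,H_+f)+2Q(f)$. The form $H_+$ is the difference of the positive forms $H_++Q$ and $Q$, whose sum is $E$. Therefore
\[
|(f,H_+g)|^2\leq E(f)E(g)~.
\]
As $-N_\gamma<-\ell\leq k_\alpha$ for all $\alpha,\gamma$, we have $E(f)\lesssim\|f\|_{k_\alpha}^2$ for $f$ supported in $\supp\phi_\alpha$. The operator $C$ is a differential operator of order $m-1$. Put $r_\alpha:=k_\alpha+m-1$. By duality there are constants $d_\alpha$ with
\[
\|\phi_\alpha Yg\|_{-r_\alpha}^2\leq d_\alpha E(g)\qquad\text{for all }g\in\DD~.
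\]

Now take $g=Yf$. Then $g=Yg+S_1f$, so
\[
\|\phi_\alpha g\|_{-r_\alpha}^2\leq2d_\alpha E(g)+2\|\phi_\alpha S_1f\|_{-r_\alpha}^2~.
\]
Choose $\delta_\alpha>0$ with $\sum_\alpha2\delta_\alpha d_\alpha\leq\frac14$. Since $N_\alpha>r_\alpha$, inequality (\ref{eqn:rellich}) gives smoothing operators $F_\alpha$ with
\[
c_\alpha\|\phi_\alpha g\|_{-N_\alpha}^2\leq\delta_\alpha\|\phi_\alpha g\|_{-r_\alpha}^2+(\phi_\alpha g,F_\alpha\phi_\alpha g)~.
\]
Summing over $\alpha$ we obtain $Q(g)\leq\frac14E(g)+(f,S_2f)$, where
\[
(f,S_2f):=\sum_\alpha\Big(2\delta_\alpha\|\phi_\alpha S_1f\|_{-r_\alpha}^2+(\phi_\alpha Yf,F_\alpha\phi_\alpha Yf)\Big)~.
\]
Each term has a smooth kernel. The sum is locally finite, since $Y$ and $S_1$ are confined. So $S_2$ is smoothing. Inserting the definition of $E$ we find
\[
(g,H_+g)+4(f,S_2f)\geq2Q(g)\geq0~.
\]
Thus $Y^\ast H_+Y+4S_2\geq0$, and this operator differs from $H_+$ by a smoothing one.

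(ii)$\Rightarrow$(i): Put $X:=H_++S\geq0$. The operator $S_3:=X-\ov X-H$ is smoothing and hermitian, and $\ov{S_3}=-S_3$. By the domination lemma of \cite[Section 2]{FS}, every smooth hermitian kernel is bounded above, as a form on $\DD$, by a smooth real positive kernel. So there is a smoothing $S_4=\ov{S_4}$ with $S_4\geq\frac12S_3$. Then $X':=X+S_4-\frac12S_3$ satisfies $X'\geq0$ and $X'-\ov{X'}=H$.

By (\ref{eqn:slice}), $W:=T^\ast X'T$ is a two-point operator. Moreover $H_+T\approx\Pi HT=\Pi H\approx H_+$, so $W\approx T^\ast H_+T\approx H_+$. Proposition \ref{propo:nec} and Lemma \ref{lem:reduce} complete the proof.
\end{proof}

\begin{rem}
The condition $N_\alpha>k_\alpha+m-1$ is optimal. Take $L=\Box\oplus(-\Box)$ on Minkowski spacetime, with the Euclidean fibre metric and $\VV=\VV^\uparrow$. Then $G$ gains one derivative, so we may take $k_\alpha=-\frac12$. The argument for (ii)$\Rightarrow$(iii), applied to $H_+$ in place of $S$, proves (\ref{eqn:garding}) with $N_\alpha=\frac12=k_\alpha+m-1$. But this theory has no Hadamard state, by Theorem \ref{theo:symbol} below.
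\end{rem}

For bosons the frequency cone is determined by the dynamics.

\begin{propo}
If $W_1$ and $W_2$ are bosonic two-point operators of types $\VV_1$ and $\VV_2$, then $\VV_1\cap\Sigma=\VV_2\cap\Sigma$ and $W_1\approx W_2$.
\end{propo}
\begin{proof}
Let $\rho\in\VV_1\cap-\VV_2$. Choose $B$ elliptic at $\rho$ and avoiding $-\VV_1$ and $\VV_2$. Then $B^\ast\ov{W_1}B\approx0$ and $B^\ast W_2B\approx0$. Hence
\[
B^\ast W_1B\approx B^\ast HB\approx-B^\ast\ov{W_2}B~.
\]
Both $W_1$ and $\ov{W_2}$ are positive, so $(Bf,W_1Bf)\lesssim\|f\|_{-N}^2$ for all $N$. By Lemma \ref{lem:wf} (ii) and (iv), $B^\ast H=B^\ast W_1-B^\ast\ov{W_1}$ is smoothing. Thus $\rho\notin\Sigma$.

As $\Sigma\subseteq\VV_i\cup-\VV_i$ for $i=1,2$, the two cones agree on $\Sigma$. The corresponding operators $\Pi_i$ then satisfy $\Pi_1H\approx\Pi_2H$, and Propositions \ref{propo:split} and \ref{propo:nec} give $W_1\approx W_2$.
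\end{proof}

\section{\label{sec:msc}The microlocal spectrum condition}

Call a point $(x,\xi;y,\eta)$ {\bf one-sided} if exactly one of $\xi$ and $\eta$ vanishes.

\begin{cor}\label{cor:msc}
\begin{itemize}
\item[(i)] A $\VV$-Hadamard state is strongly $\VV$-Hadamard if and only if $\WF(G)$ has no one-sided point. In that case $L$ is decomposable.
\item[(ii)] A fermionic theory has a strongly $\VV$-Hadamard state if and only if $\tau\geq0$ and $\WF(G)\subseteq(\VV\cup-\VV)\times(\VV\cup-\VV)$.
\item[(iii)] A theory has a state satisfying the $\mu$SC if and only if $\WF(G)\subseteq\Gamma_2\cup-\Gamma_2$ and, in addition, $\tau\geq0$ for fermions, or (\ref{eqn:garding}) holds with $\VV=\VV^\uparrow$ for bosons.
\end{itemize}
\end{cor}
\begin{proof}
By Proposition \ref{propo:nec}, a two-point operator of type $\VV$ satisfies
\[
\WF(W)=\WF(G)\cap\big(\VV_0\times(-\VV_0)\big)~,\qquad\WF(G)=\WF(W)\cup-\WF(W)~.
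\]
The same holds for $\omega_2$ in place of $W$, because the commutator or anticommutator relation expresses $G$, up to the bundle map $\varphi\mapsto\varphi_\bfV$, through $\omega_2$ and $\ov{\omega_2}$, which have disjoint wavefront sets. This proves (i), and the necessity of the wavefront conditions in (ii) and (iii).

Conversely, these wavefront conditions imply $\Sigma\subseteq\VV\cup-\VV$, with $\VV=\VV^\uparrow$ in (iii), by \cite[Theorem 8.2.13]{Hor}. The claims now follow from Theorems \ref{theo:ferm} and \ref{theo:bos}, the displayed identities and Lemma \ref{lem:reduce}.
\end{proof}

\section{\label{sec:symbol}Semisimple characteristics}

Let $p(x,\xi)$ be the principal symbol of $L$, with the convention that $-i\partial_j$ has symbol $\xi_j$. Let $\Char\subset T^\ast M\setminus0$ be the zero set of $\det p$. For $(x,\xi)\in\Char$ and $\theta\in T_x^\ast M$ we define the hermitian {\bf crossing form}
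\[
q^\theta_{x,\xi}(v,w):=-\frac{d}{dr}\Big|_{r=0}\big(v,p(x,\xi+r\theta)w\big)~,\qquad v,w\in\ker p(x,\xi)~.
\]
It is linear in $\theta$. Since $L$ is real,
\begin{equation}\label{eqn:flip}
q^\theta_{x,-\xi}(\ov v,\ov v)=-\epsilon\,q^\theta_{x,\xi}(v,v)~.
\end{equation}
A covector is {\bf temporal} if it is positive on all future pointing causal vectors. The temporal covectors at a point form an open convex cone.

\begin{defi}
$L$ has {\bf semisimple characteristics} if for each $(x,\xi)\in\Char$ the form $q^\theta_{x,\xi}$ is nondegenerate for some $\theta$.
\end{defi}

Equivalently, $\det p(x,\cdot)$ vanishes at $\xi$ to order exactly $\dim\ker p(x,\xi)$, as one sees by taking a Schur complement. This dimension may vary with $(x,\xi)$. Nondegeneracy then holds for a dense set of $\theta$.

\begin{propo}\label{propo:definite}
Let the theory be bosonic, and let $q^{dt}$ be definite at each point of $\Char$. Then the set $\VV$ on which it is positive is a frequency cone, and there is a $\VV$-Hadamard state.
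\end{propo}
\begin{proof}
Limits of unit vectors in $\ker p$ lie in $\ker p$. So the subsets of $\Char$ where $q^{dt}$ is positive, respectively negative, are relatively open, and hence also closed. By (\ref{eqn:flip}) they are $\VV$ and $-\VV$. Thus $\Sigma\subseteq\Char=\VV\cup-\VV$, and it remains to verify the inequality in Theorem \ref{theo:bos} (ii).

For $f\in\DD$ put $u:=H\Pi f$. Then $Lu=0$, and $(f,H_+f)=(u,Cu)$ by (\ref{eqn:slice}). Below, $\alpha$ runs over the indices for which $\supp\phi_\alpha$ meets $\{|t|\leq1\}$. We call a term {\it negligible} if it is a quadratic form in $f$ with a smooth kernel. The negligible terms with index $\alpha$ below will vanish when $\phi_\alpha u=0$. For $f$ supported in a fixed compact set this is the case for all but finitely many $\alpha$. Their sum is therefore negligible.

Set
\[
D:=-i[L,t]~,\qquad w_\alpha:=\beta\phi_\alpha u~,\qquad\rho_\alpha:=\sum_{a=0}^m\|\beta^{(a)}\phi_\alpha u\|^2_{\ell-1/2}~.
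\]
As $\chi'=\beta^2$, the operators $C$ and $\sum_\alpha\phi_\alpha\beta D\beta\phi_\alpha$ have the same principal symbol. By the Leibniz rule their difference is a sum of terms $\beta^{(a)}L_{ab}\beta^{(b)}$ with $a,b\leq m$. Here the $L_{ab}$ are differential operators of order at most $m-2=2(\ell-\frac12)$. Hence there are constants $c_\alpha$ with
\[
(u,Cu)\geq\sum_\alpha\big((w_\alpha,Dw_\alpha)-c_\alpha\rho_\alpha\big)~.
\]

The principal symbol of $D$ restricts to $q^{dt}$ on $\ker p$, so it is positive there over $\VV$. The symbol of $\ov\Pi$ is $1$ on $-\VV$. By compactness of the cosphere bundle over $\supp\phi_\alpha$, the form
\[
(w,Dw)+c'_\alpha\big(\|Lw\|^2_{\ell-m}+\|\ov\Pi w\|^2_\ell\big)
\]
has a positive definite principal symbol there when $c'_\alpha$ is large. G{\aa}rding's inequality bounds it below by $\kappa_\alpha\|w\|_\ell^2-c''_\alpha\|w\|^2_{\ell-1/2}$, with $\kappa_\alpha>0$.

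We take $w=w_\alpha$. Since $Lw_\alpha=[L,\beta\phi_\alpha]u$, the term $\|Lw_\alpha\|^2_{\ell-m}$ is bounded by a multiple of the sum of the finitely many neighbouring $\rho_\gamma$. The term $\|\ov\Pi w_\alpha\|_\ell^2$ is negligible, because $\ov\Pi\beta\phi_\alpha H\Pi\approx\ov\Pi\beta\phi_\alpha\Pi H\approx0$. With new constants $c_\alpha$ we arrive at
\[
(u,Cu)\geq\sum_\alpha\big(\kappa_\alpha\|w_\alpha\|_\ell^2-c_\alpha\rho_\alpha\big)-\text{negligible}~.
\]
By Lemma \ref{lem:flat}, $\rho_\alpha\lesssim\|w_\alpha\|^2_{\ell-1/4}$ up to a negligible term. By (\ref{eqn:rellich}), $c_\alpha\rho_\alpha\leq\kappa_\alpha\|w_\alpha\|_\ell^2$ up to a negligible term. So $H_++S\geq0$ for a smoothing $S$.
\end{proof}

\begin{theo}\label{theo:symbol}
Let $L$ have semisimple characteristics. Then $\Sigma=\Char$, and the following hold.
\begin{itemize}
\item[(i)] A bosonic theory has a Hadamard state for some frequency cone if and only if $q^{dt}$ is definite at every point of $\Char$. The cone then meets $\Char$ exactly where $q^{dt}$ is positive.
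\item[(ii)] A fermionic theory has a $\VV$-Hadamard state if and only if $\tau\geq0$ and $\Char\subseteq\VV\cup-\VV$.
\item[(iii)] Every Hadamard state is strongly Hadamard.
\item[(iv)] There is a state satisfying the $\mu$SC if and only if all characteristic covectors are null and, in addition, $\tau\geq0$ for fermions, or $q^{dt}$ is positive definite on $\Char\cap\VV^\uparrow$ for bosons.
\end{itemize}
\end{theo}
\begin{proof}
Let $\rho\in\Char$. Take a temporal $\theta$ for which $q^\theta_\rho$ is nondegenerate, and $v$ with $q_\rho^\theta(v,v)\neq0$. Lemma \ref{lem:packet} provides test sections $f_h$, concentrated at $\rho$, with
\begin{equation}\label{eqn:packet}
(f_h,Hf_h)=c\,h^\nu\big(q_\rho^\theta(v,v)+O(h)\big)~,\qquad c>0~.
\end{equation}
If $\rho\notin\Sigma$, we could choose $B$ avoiding $\Sigma$ and microlocally equal to $1$ near $\rho$. Then $BH\approx0$ and $(1-B^\ast)f_h=O(h^\infty)$, so the left hand side would be $O(h^\infty)$. Hence $\Sigma=\Char$. Part (ii) now follows from Theorem \ref{theo:ferm}.

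Suppose that there is a two-point operator $W$ of type $\VV$, and let $\rho\in\VV\cap\Char$. Since $\ov\Pi f_h=O(h^\infty)$ and $H_+\approx W$, we have $(f_h,Hf_h)=(f_h,Wf_h)+O(h^\infty)$. So (\ref{eqn:packet}) forces $q^\theta_\rho(v,v)>0$. Thus $q^\theta_\rho$ is positive definite for a dense set of temporal $\theta$, and positive semi-definite for all of them. Any temporal covector is a small multiple of one from the dense set plus another temporal covector. So $q_\rho^\theta$ is positive definite for every temporal $\theta$.

By (\ref{eqn:flip}), $q^\theta$ is then definite on all of $\Char$, and for bosons it is negative on $-\VV$. Together with Proposition \ref{propo:definite} this proves (i). Part (iii) follows from Lemma \ref{lem:onesided} and Corollary \ref{cor:msc} (i).

We turn to (iv). A state satisfying the $\mu$SC is $\VV^\uparrow$-Hadamard, so all characteristic covectors are causal and the sign conditions hold. Euler's identity gives $q^\xi_{x,\xi}=0$. As $q^\theta_{x,\xi}$ is definite for temporal $\theta$, a characteristic covector $\xi$ cannot be timelike.

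Conversely, assume the conditions in (iv). By (i) or (ii) there is a $\VV^\uparrow$-Hadamard state, so $q^{dt}$ is definite everywhere. By Corollary \ref{cor:msc} it remains to show that $\WF(G)\subseteq\Gamma_2\cup-\Gamma_2$.

Near $\rho\in\Char$, represent $p$ by a hermitian matrix. Let $e$ be its Schur complement on the space $\ker p(\rho)$. Then $e(\rho)=0$, and the derivative of $e$ in the direction $dt$ is definite. So on each nearby line in that direction every eigenvalue of $e$ changes sign. This can only happen at the unique point where the line meets the null cone. Hence $e$ vanishes on the null cone near $\rho$. Writing $g^{-1}$ for the inverse metric, we get $e=g^{-1}(\xi,\xi)\,e_1$ with $e_1$ smooth and invertible. It follows that $\tilde p:=g^{-1}(\xi,\xi)\,p^{-1}$ extends smoothly, with $\tilde pp=g^{-1}(\xi,\xi)$.

The existence of such a $\tilde p$ says that $L\otimes1$ is a system of real principal type on $M\times M$ at its characteristic points with $\xi\neq0$. Dencker's theorem \cite[Theorem 4.2]{Den} states that, for such a system, the wavefront set of a distribution is invariant under the bicharacteristic flow outside the wavefront set of its image. Here this flow is the null geodesic flow in $(x,\xi)$, with $(y,\eta)$ fixed.

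We apply this to $(L\otimes1)G^\pm=\delta$. Let $(x,\xi;y,\eta)\in\WF(G^\pm)$ with $\xi$ characteristic. The null geodesic through $(x,\xi)$ eventually leaves $J^\pm_M(y)$, and thus the support of $G^\pm(\cdot,y)$. So the bicharacteristic must meet $\WF(\delta)$, i.e.\ it passes through $(y,-\eta)$.

Every point of $\WF(G)$ with $\xi\neq0$ has $\xi$ characteristic, as $LG=0$. It therefore lies in $\Gamma_2\cup-\Gamma_2$. Points with $\xi=0$ are excluded by Lemma \ref{lem:onesided}.
\end{proof}

\section{\label{sec:ex}Example: Systems with variable multiplicities}

The criteria involve only the linear part of $P$. They apply equally to the homogeneous equation $Ls=0$ and to $Ls+J=0$ with any smooth source $J$.

Consider first a fermionic theory with $m=1$ which is symmetric hyperbolic, in the sense that $(v,-p(x,dt)v)>0$ for all $v\neq0$. The rank of $\bfV$ is an even number $2r$. Let $\xi'\neq0$ be a covector which annihilates the gradient of $t$. The equation $\det p(x,\xi'+\lambda\,dt)=0$ has real roots
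\[
\lambda_1(x,\xi')\leq\dots\leq\lambda_{2r}(x,\xi')~,
\]
and they depend continuously on $(x,\xi')$.

\begin{cor}
Let $M$ be connected and $n\geq3$. A symmetric hyperbolic fermionic theory has a Hadamard state, for some frequency cone, if and only if $\lambda_r<\lambda_{r+1}$ everywhere. It then has a quasi-free strongly Hadamard state.
\end{cor}
\begin{proof}
The characteristics are semisimple, as $q^{dt}>0$. Moreover $C=-\beta^2p(x,dt)\geq0$, so $H=HCH\geq0$. By Theorem \ref{theo:symbol} we must decide when $\Char$ is the disjoint union of two opposite closed cones.

The set $\Char$ is the union of the graphs $Z_j$ of the functions $\lambda_j$. Each $Z_j$ is closed and connected, and $-Z_j=Z_{2r+1-j}$. If $\lambda_r<\lambda_{r+1}$ everywhere, take $\VV=\bigcup_{j>r}Z_j$. Otherwise $Z_r\cup Z_{r+1}$ is connected and invariant under $\xi\mapsto-\xi$, so no splitting exists.
\end{proof}

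The other roots may cross in any manner, and they may change sign.

Next, consider a bosonic theory with $m=2$ and a positive fibre metric, whose principal symbol is
\[
p(x,\xi'+\lambda\,dt)=\lambda^2-a(x,\xi')~,\qquad a(x,\xi')>0\ \text{ for }\xi'\neq0~.
\]
Symbols of this form occur in anisotropic elasticity. Here $q^{dt}(v,v)=-2\lambda(v,v)$, and $\lambda\neq0$ on $\Char$. So the theory has strongly Hadamard states, however the eigenvalues of $a$ cross. It has a state satisfying the $\mu$SC only if all its characteristic covectors are null.

Finally, for a normally hyperbolic operator $q^{dt}$ is a nonzero multiple of the fibre metric. On a connected spacetime, Theorem \ref{theo:symbol} then says that bosonic Hadamard states exist exactly when this metric is definite. This recovers the existence theorem of \cite{IS,FS} and the obstruction found in \cite{SV}.

\appendix

\section{\label{app}Three microlocal lemmas}

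\begin{lem}\label{lem:flat}
Let $0\leq a\leq m$. There is a smoothing operator $S$ with compactly supported kernel such that, for all $w\in\DD$ supported in $\supp\phi_\alpha$,
\[
\|\beta^{(a)}w\|_{\ell-1/2}\lesssim\|\beta w\|_{\ell-1/4}+\|Sw\|_{\ell-1/2}~.
\]
\end{lem}
\begin{proof}
We work in the chart and put $\kappa:=1/(8m)$. Let $\vartheta\in C^\infty(\bbR)$ vanish on $(-\infty,\frac12]$ and equal $1$ on $[1,\infty)$. Set $\Theta(t,\xi):=\vartheta\big((1-t^2)\langle\xi\rangle^\kappa\big)$.

On $|t|<1$ the quotient $\beta^{(a)}/\beta$ is a polynomial divided by $(1-t^2)^{2a}$. Hence $b:=\Theta\beta^{(a)}/\beta$ lies in the symbol class $S^{1/4}_{1,\kappa}$. The symbol $b':=(1-\Theta)\beta^{(a)}$ is supported where $0\leq1-t^2\leq\langle\xi\rangle^{-\kappa}$. All its derivatives are $O(\exp(-\frac12\langle\xi\rangle^\kappa))$, so $b'\in S^{-\infty}$.

Use the quantization in which the symbol is evaluated at the input point. Then $\beta^{(a)}w=\mathrm{Op}(b)(\beta w)+\mathrm{Op}(b')w$ holds exactly. Multiplying by cutoffs and using the Sobolev continuity of $\mathrm{Op}(b)$ proves the claim.
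\end{proof}

\begin{lem}\label{lem:packet}
Let $\rho=(x_0,\xi_0)\in\Char$, let $\theta$ be temporal with $q_\rho^\theta$ nondegenerate, and let $v\in\ker p(\rho)$. For small $h>0$ there are $f_h\in\DD$, supported in a fixed compact set, with the following properties.
\begin{itemize}
\item[(i)] Each Sobolev norm of $f_h$ is polynomially bounded in $1/h$.
\item[(ii)] $Bf_h=O(h^\infty)$ in $\DD$ for every $B$ which avoids the ray through $\rho$.
\item[(iii)] Equation (\ref{eqn:packet}) holds for some $c>0$ and $\nu\in\mathbb Z$.
\end{itemize}
\end{lem}
\begin{proof}
Choose a trivialization and coordinates $x=(x^0,x')$ centred at $x_0$, with $dx^0=\theta$ there. Restrict them to a causally convex neighbourhood on which $dx^0$ is temporal. Substitute $x^0=h^3z^0$ and $x'=h^2z'$. Taylor expansion gives
\[
h^{4m}e^{-i\xi_0\cdot x/h^4}\,L\,e^{i\xi_0\cdot x/h^4}\sim p_0+h\,p_1D_0+\sum_{j\geq2}h^jL_j~.
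\]
Here $p_0=p(\rho)$, the matrix $p_1$ is the derivative of $p$ at $\rho$ in the direction $\theta$, and $D_0=-i\partial/\partial z^0$. The $L_j$ are differential operators in $z$ with polynomial coefficients.

We look for a formal solution $\sum_jh^ja_j$, where the $a_j$ are polynomials in $z^0$ whose coefficients are test functions of $z'$. Take $a_0:=\psi(z')v$ with a test function $\psi\neq0$, and $a_1:=0$. The equations of orders $0$ and $1$ then hold. For $j\geq1$ the equation of order $j+1$ reads
\[
p_0a_{j+1}=-p_1D_0a_j-\sum_{l\geq2}L_la_{j+1-l}~.
\]
We may change $a_j$ by a term with values in $\ker p_0$ without affecting the earlier equations. The range of $p_0$ is the orthogonal space of $\ker p_0$. So nondegeneracy of $q^\theta_\rho$ means that $p_1$ maps $\ker p_0$ isomorphically onto the cokernel of $p_0$. Also, $D_0$ is surjective on polynomials. We can therefore adjust $a_j$ so that the right hand side lies in the range of $p_0$, and then solve for $a_{j+1}$.

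Fix a large $J$ and put
\[
u_h:=e^{i\xi_0\cdot x/h^4}\sum_{j\leq J}h^ja_j~,\qquad\chi_h:=\chi(z^0)~,\qquad f_h:=-i[L,\chi_h]u_h~.
\]
The section $f_h$ is supported in $|z^0|\leq1$. It is the exponential times an amplitude whose derivatives each cost at most a factor $h^{-3}$. This gives (i). It also shows that the Fourier transform of $f_h$ is rapidly decreasing, and $O(h^\infty)$, outside $|\xi-h^{-4}\xi_0|\leq h^{-7/2}$. This gives (ii).

Let $\zeta(z^0)$ be a test function equal to $1$ near $[-1,1]$. The defining properties of $G^\pm$ give
\[
Hf_h=G[L,\chi_h]\zeta u_h=\zeta u_h-\big(G^+\chi_h+G^-(1-\chi_h)\big)\big(\zeta Lu_h+[L,\zeta]u_h\big)~.
\]
By the support properties of $G^\pm$, the term with $[L,\zeta]u_h$ vanishes on $\supp f_h$. The section $\zeta Lu_h$ is $O(h^{J-4m})$, and each derivative costs at most a factor $h^{-4}$. As $G^\pm$ has finite order on compact sets,
\[
(f_h,Hf_h)=(f_h,u_h)+O(h^{J-J_0})
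\]
with $J_0$ independent of $J$.

Finally, after conjugation with the exponential, $-i[L,\chi_h]$ becomes $h^{1-4m}(-\chi'p_1+O(h))$. Since $\int\chi'=1$, we obtain
\[
(f_h,u_h)=c\,h^{1-4m+3+2(n-1)}\big(q_\rho^\theta(v,v)+O(h)\big)
\]
with $c>0$. For large $J$ this proves (iii).
\end{proof}

\begin{lem}\label{lem:onesided}
If $q^{dt}$ is definite at every point of $\Char$, then $\WF(G)$ has no one-sided point.
\end{lem}
\begin{proof}
Since $G^\ast=-G$ and the time orientation can be reversed, it is enough to exclude points $(x_0,\xi;y,0)$ from $\WF(G^+)$. Let $f$ be a fixed test section supported in a chart, multiplied by $e^{i\eta\cdot y}$, and put $u:=G^+f$. Let $\lambda\geq\max(1,|\eta|)$ be a large parameter. All local Sobolev norms of $u$ are polynomially bounded in $\lambda$.

Put $c_\ast:=t(x_0)+3$. The symbols used below vanish for $t\geq c_\ast$, so we may work over a compact neighbourhood $K$ of $J^+_M(\supp f)\cap\{t\leq c_\ast\}$. Take a real classical symbol $\sigma$ of order zero which equals $\pm1$ near the characteristic points where $\pm q^{dt}>0$. With an auxiliary Riemannian norm and $0<\delta<\frac12$, put
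\[
\Phi:=t+\delta\log\big(1+\lambda^2/|\xi|^2\big)~.
\]
Compute Poisson brackets of $p$ with scalar functions in the local trivializations, and average them with the weights $\phi_\alpha^2$. Then $\{p,\Phi\}$ is a symbol of order $m-1$ on $|\xi|\geq1$, uniformly in $\lambda$. It equals $\{p,t\}+O(\delta|\xi|^{m-1})$. We fix $\delta$ so small that the hermitian part of $-\sigma\{p,\Phi\}$ is uniformly positive on $\ker p$ over $K$.

Let $D_\Phi$ be a quantization of $-\sigma\{p,\Phi\}$. As in Proposition \ref{propo:definite}, G{\aa}rding's inequality gives a constant $c_0$ with
\begin{equation}\label{eqn:gard2}
\|w\|_\ell^2\lesssim\mathrm{Re}\,(w,D_\Phi w)+c_0\big(\|Lw\|^2_{\ell-m}+\|w\|^2_{\ell-1/2}\big)~,
\end{equation}
uniformly in $\lambda$, for $w$ supported in $K$.

Over $K$, the inequality $\Phi\leq c_\ast$ implies $|\xi|\geq c_1\lambda$ for some $c_1>0$. So a bounded family of symbols of order $r$ supported in $\{\Phi\leq c_\ast\}$ is $O(\lambda^{-N})$ in $S^{r+N}$ for each $N$. The remainders of the symbol calculus for such families are therefore $O(\lambda^{-\infty})$. From now on let $|\eta|\leq c_2\lambda$, with $c_2$ small. Then the corresponding operators and their adjoints map $f$ to $O(\lambda^{-\infty})$.

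For $c<c_\ast$ let $e_c(r):=\exp(-1/(c-r))$ if $r<c$, and $e_c(r):=0$ otherwise. Let $E_c$ be a quantization of $e_c(\Phi)$. Put
\[
b:=\sigma\int_\Phi^\infty e_c(r)^2\,dr~,\qquad B:=\sum_\alpha\phi_\alpha\mathrm{Op}(b)\phi_\alpha~,
\]
where $\mathrm{Op}(b)$ is the scalar quantization in the $\alpha$-th chart. Then
\[
(u,[L,B]u)=(f,Bu)-(u,Bf)=O(\lambda^{-\infty})~.
\]

The principal symbol of $i[L,B]$ is $-e_c(\Phi)^2\sigma\{p,\Phi\}$, plus a term containing derivatives of $\sigma$. That term is supported away from $\Char$, so by ellipticity of $L$ it contributes $O(\lambda^{-\infty})$. The remaining difference between $i[L,B]$ and $E_c^\ast D_\Phi E_c$ has order $m-2$ and microsupport in $\{\Phi\leq c\}$. On this set $E_{c'}$ is uniformly elliptic when $c<c'<c_\ast$. Also $LE_cu=[L,E_c]u+O(\lambda^{-\infty})$. Inequality (\ref{eqn:gard2}) for $w=E_cu$ thus gives
\[
\|E_cu\|_\ell\lesssim\|E_{c'}u\|_{\ell-1/2}+O(\lambda^{-\infty})\lesssim\lambda^{-1/2}\|E_{c'}u\|_\ell+O(\lambda^{-\infty})~.
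\]
Iterating along an increasing sequence of values below $c_\ast$, we obtain $\|E_cu\|_\ell=O(\lambda^{-\infty})$.

For $c=t(x_0)+2$, the operator $E_c$ is uniformly elliptic for $x$ near $x_0$ and $|\xi|\geq\lambda/2$. Taking $\lambda=|\xi|$, we conclude that the localized Fourier transform of the kernel of $G^+$ decays rapidly in the cone $|\eta|\leq c_2|\xi|$. This proves the lemma.
\end{proof}

\end{document}
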